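\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Parity crossings of XYZ ferromagnets]{Ground-state parity crossings of XYZ ferromagnets and the factorizing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level crossings of the ground state of an XYZ ferromagnet in a transverse field. Numerical work indicates that the ground state changes its parity many times and that the last change occurs at the factorizing field. For nonnegative couplings with a common anisotropy, we prove that the factorizing field is the last crossing on every finite connected graph and for arbitrary spins. For chains of any spin and any finite range, we prove that the number of crossings tends to infinity with the length, and we find the scaling limit of the level splitting. The crossings follow the zeros of the sine function for open chains and those of the Bessel function $J_1$ for closed chains. The proofs rest on a similarity transformation to a random growth process and need neither integrability nor a small parameter.
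\end{abstract}
\maketitle

\section{Introduction}

We fix the following notation. Let $V$ be the vertex set of a finite connected graph with at least two vertices, and write $i\sim j$ for its edges. The vertex $i$ carries a quantum spin $(S_i^x,S_i^y,S_i^z)$ of size $s_i\in\{\frac12,1,\frac32,\dots\}$, and $n:=\sum_i2s_i$. The \emph{XYZ Hamiltonian} in the transverse field $h=(h_i)\in\mathbb{R}^V$ is
\begin{equation}\label{H}
H=-\sum_{i\sim j}\big(J^x_{ij}S_i^xS_j^x+J^y_{ij}S_i^yS_j^y+J^z_{ij}S_i^zS_j^z\big)-\sum_ih_iS_i^z .
\end{equation}
We always assume that the edges have a common anisotropy $\rho\in(0,1)$, that is,
\begin{equation}\label{aniso}
J^x_{ij}=J^z_{ij}+K_{ij},\qquad J^y_{ij}=J^z_{ij}+\rho^2K_{ij},\qquad K_{ij}>0 .
\end{equation}
When all edges have the same couplings, \eqref{aniso} just says $J^x>J^y>J^z$.

The operator $H$ commutes with the \emph{parity} $P=\prod_i(-1)^{s_i-S_i^z}$. Let $E_\pm$ be its lowest eigenvalue on the subspace $P=\pm1$. A field $h$ with $E_+=E_-$ is called a \emph{parity crossing}. At such a field the tunnelling between the two magnetized states is quenched. This effect was found by Garg \cite{Ga} for a single anisotropic spin, where the crossings are explicitly known \cite{KG,Ta}, and crossings have been observed in chains of cobalt atoms \cite{To}. For the open nearest-neighbour chain of spin $\frac12$, they are the exact zero modes of the interacting Kitaev chain \cite{KST,VKM}.

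One crossing can be written down for every graph. It goes back to Peschel and Emery \cite{PE} and to Kurmann, Thomas and M\"uller \cite{KTM}, and it occurs at the \emph{factorizing field}
\begin{equation}\label{hstar}
h_i^*:=\rho\sum_{j:\,j\sim i}K_{ij}s_j .
\end{equation}

\noindent\textbf{Theorem A.} (cf. \cite{RCM2}) \emph{Let $|J^y_{ij}|\le J^x_{ij}$ and $h=h^*$. Then $H$ has two product ground states which are exchanged by $P$. In particular $E_+=E_-$.}\medskip

Rossignoli, Canosa and their collaborators \cite{RCM1,CMR} found by exact diagonalization that, as the field grows, the ground state goes through a cascade of parity crossings which ends at $h^*$. See also \cite{VKM} for numerical and mean-field results on the cascade. These observations lead to the following question.\medskip

\noindent\textbf{(Q)}: \textit{Is the factorizing field the last parity crossing? In a long chain, is it preceded by arbitrarily many crossings, and where are they?}\medskip

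The nearest-neighbour chain with $s_i=\frac12$ and $J^z=0$ is a system of free fermions, and there (Q) can be studied by explicit formulas. We refer to \cite{HGR,Gi,RCM1} for the closed chain. For the open chain the answer is especially simple.\medskip

\noindent\textbf{Theorem B.} (cf. \cite{HSVS,VKM}) \emph{For the open nearest-neighbour chain of $N$ spins $\frac12$ with $J^x>J^y>J^z=0$ in a uniform field, the parity crossings are $h=\sqrt{J^xJ^y}\cos\frac{\pi k}{N+1}$, $1\le k\le N$.}\medskip

As far as we know, neither part of (Q) has been answered for chains with $J^z\ne0$, with higher spin, or with longer finite range. The difficulty is that $E_--E_+$ is exponentially small in $n$ near $h^*$, so estimates of the two energies do not detect its sign. Our first result settles the first part of (Q) for all nonnegative couplings.

\begin{theorem}\label{thm1}
Let $J^z_{ij}\ge0$ on every edge. If $h_i\ge h_i^*$ for all $i$ and $h\neq h^*$, then the ground state of $H$ is non-degenerate and $E_+<E_-$.
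\end{theorem}

The graph and the spins in Theorem \ref{thm1} are arbitrary. Remark \ref{rem} shows that the conclusion can fail under the weaker hypothesis of Theorem A.

We turn to the second part of (Q). By a \emph{chain of length $N$} we mean the following system. The vertex set is $\{1,\dots,N\}$ (open chain) or $\mathbb{Z}/N\mathbb{Z}$ (closed chain), and all spins equal $s$. The edges are the pairs whose distance belongs to a fixed finite set containing $1$. The couplings depend only on this distance. Then $h^*$ is uniform on the closed chain, and it is uniform away from the two ends on the open chain. We denote by $I_1$ the modified Bessel function of order one and by $j_{1,k}$ the $k$-th positive zero of $J_1$.

\begin{theorem}\label{thm2}
Consider a chain with $J^z_{ij}\ge0$ in the field $h_i=h_i^*+z/N^2$. There is a constant $v>0$, depending only on $s$ and the couplings, for which the following assertions hold with
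\[
\kappa:=\frac{2s(1-\rho^2)}{\rho v},\qquad y^2:=\kappa z .
\]
\begin{itemize}
\item[(1)] Locally uniformly in $z\in\mathbb{R}$,
\begin{equation}\label{Phi}
\lim_{N\to\infty}\frac{N(E_--E_+)}{\rho^{2sN}}=\Phi(z):=
\begin{cases}
v\,y\sinh y&\text{for the open chain},\\
2v\,y\,I_1(y)&\text{for the closed chain}.
\end{cases}
\end{equation}
\item[(2)] Fix $k\ge1$. For large $N$ there are at least $k$ parity crossings with $z<0$. If $z_1>\dots>z_k$ are the $k$ largest of them, then $E_--E_+$ has a simple zero at each, and
\[
\lim_{N\to\infty}z_k=
\begin{cases}
-\pi^2k^2/\kappa&\text{for the open chain},\\
-j_{1,k}^2/\kappa&\text{for the closed chain}.
\end{cases}
\]
\end{itemize}
\end{theorem}

Thus the number of changes of the ground-state parity tends to infinity with $N$. The limiting ratios $z_k/z_1$ are universal: they do not depend on the spin, the range or the couplings. For the Kitaev chain, the hypothesis $J^z\ge0$ allows an attractive interaction of any strength.

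Two matters are left open. We do not prove that a chain has exactly $n$ crossings, as the numerical work suggests. Nor do we treat $J^z<0$, which in our sign convention is the case of \cite{To}.

Our method is to write $H$ in a non-orthogonal basis built from the two product states of Theorem A. In this basis $-H$ has nonnegative off-diagonal entries for $h\ge h^*$, and at $h=h^*$ it is similar, up to a constant, to the generator of a biased voter model with stirring. Correspondences of this kind between spin Hamiltonians and particle systems are classical \cite{PE,SL,HOS}. Here we use one to compute the tunnelling amplitude away from $h^*$. The amplitude becomes a sum over nucleations of droplets, and $v$ is the speed at which a droplet grows.

Sections 2--3 contain the change of basis and the proof of Theorem \ref{thm1}. Sections 4--5 contain the study of the growth process and the proof of Theorem \ref{thm2}.

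\section{Product states and positive matrices}

Except in Remark \ref{rem}, we assume from now on that $J^z_{ij}\ge0$.

We begin by replacing the spin at $i$ with $2s_i$ spins $\frac12$. Let
\[
\V:=\{(i,a)\mid i\in V,\ 1\le a\le2s_i\},
\]
and call its $n$ elements \emph{sites}. Two sites $p=(i,a)$ and $q=(j,b)$ are joined when $i\sim j$, and this edge inherits the couplings of $\{i,j\}$. The resulting graph is connected. Substituting $S_i^\alpha=\frac12\sum_a\sigma^\alpha_{(i,a)}$ in \eqref{H}, where the $\sigma^\alpha$ are the Pauli matrices, we obtain a self-adjoint operator $\widetilde H$ on $(\mathbb{C}^2)^{\otimes\V}$. Then $H$ and $P$ are the restrictions of $\widetilde H$ and $\prod_p\sigma_p^z$ to the \emph{symmetric subspace}, which consists of the vectors fixed by all permutations of the sites over each vertex. We keep the letter $P$ for $\prod_p\sigma_p^z$.

For $p=(i,a)$ put $\delta_p:=\frac12(h_i-h_i^*)$, and define
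\[
\M:=E_*-\widetilde H,\qquad E_*:=-\frac14\sum_{p\sim q}\big(J^z_{pq}+(1+\rho^2)K_{pq}\big).
\]
By \eqref{aniso} and \eqref{hstar},
\begin{align}\label{M1}
\M={}&\frac14\sum_{p\sim q}K_{pq}\big(\sigma^x_p\sigma^x_q+\rho^2\sigma^y_p\sigma^y_q+\rho\sigma_p^z+\rho\sigma_q^z-1-\rho^2\big)\\
&+\frac14\sum_{p\sim q}J^z_{pq}(\sigma_p\cdot\sigma_q-1)+\sum_p\delta_p\sigma_p^z .\nonumber
\end{align}

Write $\rho=\cos\theta$ with $0<\theta<\frac\pi2$, and consider the basis
\[
\ket{\pm}:=\cos\tfrac\theta2\,\ket{\uparrow}\pm\sin\tfrac\theta2\,\ket{\downarrow}
\]
of $\mathbb{C}^2$. For $\eta\subset\V$, let $\ket\eta$ be the product vector with factor $\ket-$ on $\eta$ and $\ket+$ elsewhere. These vectors form a basis, and $P\ket\eta=\ket{\V\setminus\eta}$. Let $\eta^p$ and $\eta^{pq}$ be the symmetric differences of $\eta$ with $\{p\}$ and with $\{p,q\}$. Let $\partial\eta$ be the set of edges with exactly one endpoint in $\eta$.

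\begin{proposition}\label{prop:basis}
For every $\eta\subset\V$,
\begin{align}\label{M2}
\M\ket\eta={}&\sum_{\{p,q\}\in\partial\eta}\frac{K_{pq}}2\Big(\rho\ket{\eta^p}+\rho\ket{\eta^q}-(1+\rho^2)\ket\eta\Big)\\
&+\sum_{\{p,q\}\in\partial\eta}\frac{J^z_{pq}}2\Big(\ket{\eta^{pq}}-\ket\eta\Big)+\sum_p\delta_p\ket{\eta^p}.\nonumber
\end{align}
\end{proposition}

\begin{proof}
For $\epsilon=\pm$ one checks that $\sigma^z\ket\epsilon=\ket{-\epsilon}$ and
\[
\sigma^x\ket\epsilon=\frac{\epsilon}{\sin\theta}(1-\rho\sigma^z)\ket\epsilon,\qquad
\sigma^y\ket\epsilon=\frac{-\mathrm{i}\epsilon}{\sin\theta}(\sigma^z-\rho)\ket\epsilon .
\]
Hence, on a product vector with factors $\ket{\epsilon_p}$ and $\ket{\epsilon_q}$, the operator $\sigma^x_p\sigma^x_q+\rho^2\sigma^y_p\sigma^y_q$ acts as
\begin{align*}
&\frac{\epsilon_p\epsilon_q}{1-\rho^2}\Big((1-\rho\sigma^z_p)(1-\rho\sigma^z_q)-\rho^2(\sigma^z_p-\rho)(\sigma^z_q-\rho)\Big)\\
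&\qquad=\epsilon_p\epsilon_q\big(1+\rho^2-\rho\sigma_p^z-\rho\sigma_q^z\big).
\end{align*}
So the bracket in the first line of \eqref{M1} acts as $(1-\epsilon_p\epsilon_q)(\rho\sigma_p^z+\rho\sigma_q^z-1-\rho^2)$. This gives the first line of \eqref{M2}. The second line follows because $\frac12(\sigma_p\cdot\sigma_q+1)$ exchanges the factors at $p$ and $q$.
\end{proof}

Define the matrix $M$ by $\M\ket\eta=\sum_{\eta'}M(\eta,\eta')\ket{\eta'}$, and let $M^\circ$ be its submatrix indexed by the sets other than $\emptyset$ and $\V$. A subscript $0$ will refer to $h=h^*$. Put
\[
g:=\tfrac12(1-\rho)^2K_{\min},\qquad K_{\min}:=\min_{i\sim j}K_{ij}.
\]
By \eqref{M2}, the matrix $M_0^\circ$ has nonnegative off-diagonal entries and row sums at most $-g$. Therefore, in the maximum row sum norm,
\begin{equation}\label{decay}
\|e^{tM_0^\circ}\|_\infty\le e^{-gt}\qquad(t\ge0).
\end{equation}
The rows of $M_0$ indexed by $\emptyset$ and $\V$ vanish, and $\M_0$ is self-adjoint. We obtain the following form of Theorem A.

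\begin{corollary}\label{cor:gap}
The kernel of $\M_0$ is spanned by the vectors $\ket\emptyset\pm\ket\V$, which have parity $\pm1$ and lie in the symmetric subspace. All other eigenvalues of $\M_0$ are at most $-g$.
\end{corollary}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\delta_p\ge0$ for all $p$, and $\delta_o>0$ for some site $o$. By Proposition \ref{prop:basis}, the off-diagonal entries of $M$ are nonnegative.

We claim that $M$ is irreducible. Two kinds of moves have positive entries: changing the state of $o$, and giving a site the state of one of its neighbours. Choose a spanning tree rooted at $o$. We can give a site $p$ any prescribed state by setting $o$ to this state and copying it along the path from $o$ to $p$. Apart from $p$, this affects only sites of smaller depth. Treating the sites in order of decreasing depth, we pass from any $\eta$ to any $\eta'$, which proves the claim.

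By the Perron--Frobenius theorem, the largest eigenvalue of $\M$ is simple and has an eigenvector $\psi=\sum_\eta c(\eta)\ket\eta$ with all $c(\eta)>0$. An operator which commutes with $\M$ and permutes the vectors $\ket\eta$ must then fix $\psi$. This applies to $P$ and to the permutations of the sites over a vertex. Thus the unique ground state $\psi$ of $\widetilde H$ lies in the symmetric subspace and has parity $+1$. It is therefore the unique ground state of $H$, and $E_+<E_-$.
\end{proof}

\begin{remark}\label{rem}
For two spins $\frac12$ we have
\[
E_\pm=\mp\frac{J^z}4-\frac14\sqrt{(J^x\mp J^y)^2+4(h_1\pm h_2)^2},
\]
so $E_--E_+\to\frac12J^z+h_2$ as $h_1\to+\infty$. Take $(J^x,J^y,J^z)=(7,-5,-9)$. Then Theorem A applies, with $\rho=\frac12$ and $h_1^*=h_2^*=4$. However, $E_-<E_+$ for $h_2=4$ and large $h_1$.
\end{remark}

\section{From the viewpoint of a growth process}

Below $h^*$ the matrix $M$ has entries of both signs, and we shall expand around $M_0$. Set
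\begin{equation}\label{Q}
Q(\eta,\eta'):=\rho^{|\eta|-|\eta'|}M(\eta,\eta').
\end{equation}
By \eqref{M2}, $Q_0$ generates a Markov process $\eta_t$. We call the sites of $\eta_t$ \emph{occupied} and the others \emph{vacant}. On each edge of $\partial\eta_t$, the vacant end becomes occupied at rate $K_{pq}/2$, the occupied end becomes vacant at rate $\rho^2K_{pq}/2$, and the two ends are exchanged at rate $J^z_{pq}/2$.

We realize this process by the graphical method of Harris \cite{Ha}, with independent Poisson processes of marks. For each ordered edge $(q,p)$ there are \emph{copy arrows} of rate $\rho^2K_{pq}/2$, at which $p$ takes the state of $q$, and \emph{birth arrows} of rate $(1-\rho^2)K_{pq}/2$, at which $p$ becomes occupied if $q$ is. For each edge there are \emph{exchange marks} of rate $J^z_{pq}/2$.

In the rest of the paper the graph is a chain, and $R$ is the largest length of an edge. We also use the infinite chain, with $V=\mathbb{Z}$. The \emph{position} of the site $(i,a)$ is $i$, and $\langle I\rangle$ is the set of sites with position in $I$. The construction has two evident properties.
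\begin{itemize}
\item \emph{Additivity.} The process started from a union is the union of the processes started from its parts. In particular it is monotone in the initial set.
\item \emph{Locality.} A mark has no effect unless its edge belongs to $\partial\eta_t$. So the process on a finite chain can be identified with that on the infinite chain as long as $\partial\eta_t$ stays in a region where the two graphs agree.
\end{itemize}

\begin{lemma}\label{lem:size}
\begin{itemize}
\item[(1)] The process started from a finite set $\eta$ reaches $\emptyset$ with probability at most $\rho^{2|\eta|}$, with equality on the infinite chain.
\item[(2)] On a finite chain, start from $\eta$ and allow $k$ additional flips of single sites at prescribed times. Let $T$ be the first time at which the configuration is $\emptyset$ or $\V$. Then, with $c:=\frac12\rho(1-\rho)K_{\min}$,
\[
\mathbb{E}\,e^{c\alpha T}\le e^{\alpha(n-|\eta|+k)}\qquad\text{for }0<\alpha\le\log(1/\rho).
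\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $D(\eta):=\frac12\sum_{\partial\eta}K_{pq}$. The size $|\eta_t|$ increases by one at rate $D(\eta_t)$ and decreases by one at rate $\rho^2D(\eta_t)$. So (1) is the gambler's ruin formula.

For $\eta\ne\emptyset,\V$ we have $D(\eta)\ge K_{\min}/2$, and hence
\[
Q_0e^{-\alpha|\eta|}=-D(\eta)(1-e^{-\alpha})(1-\rho^2e^\alpha)e^{-\alpha|\eta|}\le-c\alpha e^{-\alpha|\eta|}.
\]
Thus $\exp(c\alpha t-\alpha|\eta_t|)$, stopped at $T$, is a supermartingale between the additional flips. Each of these flips multiplies it by at most $e^\alpha$. Since $|\eta_T|\le n$, Fatou's lemma gives (2).
\end{proof}

Next we show that a droplet grows at a definite speed and leaves no holes behind. Shape theorems of this type are known for the biased voter model \cite{BG}, and the first step below follows Durrett's treatment of the contact process \cite{Du}. We give a proof which allows for stirring and for finite range.

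Start the infinite chain from $\langle(-\infty,0]\rangle$. Let $r_t$ be the largest occupied position, and let $l_t\le r_t$ be the largest integer $l$ with $\langle(-\infty,l]\rangle\subset\eta_t$. We abbreviate $B(r):=\langle[-r,r]\rangle$.

\begin{proposition}\label{prop:shape}
There is $v\in(0,\infty)$ such that the following hold on the infinite chain for every small $\varepsilon>0$.
\begin{itemize}
\item[(1)] Almost surely $r_t/t\to v$ and $l_t/t\to v$.
\item[(2)] If $\eta_0=B(L)$, then with probability tending to $1$ as $L\to\infty$,
\begin{equation}\label{block}
B\big((1-\varepsilon)L+(v-\varepsilon)t\big)\subset\eta_t\subset B\big((1+\varepsilon)L+(v+\varepsilon)t\big)
\end{equation}
for all $t\ge0$.
\item[(3)] If $\eta_0$ is one site at position $0$, then almost surely either the process dies out, or $B((v-\varepsilon)t)\subset\eta_t\subset B((v+\varepsilon)t)$ for all large $t$.
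\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The two speeds exist.} We use Liggett's subadditive ergodic theorem \cite{Li} in the following form. Let $X_{j,k}$, $0\le j<k$, be random variables with $X_{0,k}\le X_{0,j}+X_{j,k}$ and $\mathbb{E}|X_{0,k}|\le Ck$. Suppose that the law of $(X_{j,j+k})_{k\ge1}$ does not depend on $j$, and that $(X_{jk,(j+1)k})_{j\ge1}$ is i.i.d.\ for each $k$. Then $X_{0,k}/k$ converges almost surely to a finite constant.

Let $X_{j,k}$ be the displacement, between the times $j$ and $k$, of the largest occupied position of the process restarted at time $j$ from $\langle(-\infty,r_j]\rangle$. Monotonicity gives the subadditivity. The conditions on the laws follow from the independence and translation invariance of the marks. The upward jumps of $r_t$ and the downward jumps of $l_t$ have size at most $R$ and bounded rate. Together with $l_t\le r_t$, this gives the moment bound, and it lets us pass from integer to real times. Hence $r_t/t\to v$ for a constant $v$. The same argument for $-l_t$ gives $l_t/t\to v'$ for a constant $v'\le v$.

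\emph{Step 2. We have $v'>0$.} Follow a path backwards in time from a site $p$ at time $t$. When it is at $(i,a)$, let it cross every exchange mark at this site, go to the tail of every copy arrow pointing to this site, and go to the tail of every birth arrow from $(i-1,a)$ to this site. If the path ends in $\eta_0$, then $p\in\eta_t$.

The position of the path is a random walk with bounded jumps and mean velocity $-\beta$, where $\beta:=\frac12(1-\rho^2)K_{i-1,i}>0$. So if $p$ has position $x$, the exponential Markov inequality gives
\[
\mathbb{P}(p\notin\eta_t)\le e^{\alpha(x-3\beta t/4)}
\]
for a small fixed $\alpha>0$. Summing over the sites with $x\le\beta t/2$, we get $v'\ge\beta/2$.

\emph{Step 3. Intervals.} Consider the two processes started from $\langle(-\infty,L]\rangle$ and $\langle[-L,\infty)\rangle$. The process started from $B(L)$ is contained in their intersection. It equals the intersection as long as the first contains $\langle(-\infty,R]\rangle$ and the second contains $\langle[-R,\infty)\rangle$, because every edge lies in one of these two sets. Almost surely $l_t-(v'-\varepsilon)t$ is bounded below and $r_t-(v+\varepsilon)t$ is bounded above. By reflection symmetry and Step 2, assertion (2) follows with $v'$ in place of $v$ on the left of \eqref{block}.

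\emph{Step 4. We have $v'=v$.} Fix $L\ge1$ so large that the event of Step 3 has probability at least $\frac12$. If a site at position $x$ is occupied, then $\langle[x-L,x+L]\rangle$ is fully occupied one unit of time later with probability at least some $\pi_L>0$, whatever the rest of the configuration.

Return to the process started from $\langle(-\infty,0]\rangle$. Given $j$, let $\nu$ be the first integer greater than $j$ such that $\eta_\nu\supset\langle[r_{\nu-1}-L,r_{\nu-1}+L]\rangle$. This stopping time is almost surely finite. Put $C:=v/v'$. With probability at least $\frac12$, all sites within distance $(v'-\varepsilon)C\nu$ of $r_{\nu-1}$ are occupied at time $(1+C)\nu$.

As $j\to\infty$ we have, almost surely, $r_{\nu-1}/\nu\to v$ and $l_{(1+C)\nu}/\nu\to(1+C)v'>v$. So for large $j$ the occupied interval just found overlaps $(-\infty,l_{(1+C)\nu}]$, and then it must be contained in this half-line. Therefore
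\[
(1+C)v'\ge v+C(v'-\varepsilon).
\]
Letting $\varepsilon\to0$ gives $v'\ge v$. This proves (1) and (2).

\emph{Step 5. One site.} The upper bound in (3) follows from (1) and monotonicity. If the process survives, then, since $\pi_L>0$, it almost surely contains a translate of $B(L)$ at some integer time. We apply (2), with $\varepsilon/2$, at the first such time and let $L\to\infty$. This gives the lower bound.
\end{proof}

We now pass to finite chains, with space and time scaled by $N$. Let $X=[0,1]$ for the open chain and $X=\mathbb{R}/\mathbb{Z}$ for the closed chain, and place the site $(i,a)$ at $i/N\in X$. We write \emph{w.h.p.} for ``with probability tending to $1$ as $N\to\infty$''.

Let $U\subset X$ be a finite union of closed intervals of positive length, and let $U^r$ be its closed $r$-neighbourhood. For random sets $\xi_N$ of sites, we write $\xi_N\to U$ if the following hold w.h.p.\ for every $\varepsilon>0$:
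\begin{itemize}
\item[(a)] all sites of $\xi_N$ lie in $U^\varepsilon$;
\item[(b)] $\xi_N$ contains every site whose distance from $X\setminus U$ and from the endpoints of $X$ is at least $\varepsilon$.
\end{itemize}

\begin{lemma}\label{lem:macro}
Let $p_N$ be sites converging to a point $x$ which is not an endpoint of $X$. The following hold for all $\tau>0$ except the finitely many values at which two ends of the growing intervals meet.
\begin{itemize}
\item[(1)] If $\xi_N\to U$ and $\eta_0$ is $\xi_N$ or $\xi_N\setminus\{p_N\}$, then $\eta_{\tau N}\to U^{v\tau}$.
\item[(2)] If $\eta_0=\{p_N\}$, then the probability that $\eta_{\sqrt N}\neq\emptyset$ tends to $1-\rho^2$. Conditionally on this event, $\eta_{\tau N}\to\{x\}^{v\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We first prove (a). By additivity, it suffices to start from all sites in a closed interval $I$ of positive length and to show that $\eta_{\tau N}$ lies in $I^{v\tau+\varepsilon}$ w.h.p. On the closed chain, either $I^{v\tau+\varepsilon}=X$, or the claim follows from \eqref{block} and locality. On the open chain we treat the two sides separately. If $I^{v\tau+\varepsilon}$ does not contain $1$, we enlarge the initial set to all sites up to the right end of $I$, and apply Proposition \ref{prop:shape}\,(1) and locality. The left side is symmetric.

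For (b), by compactness and the choice of $\tau$, it suffices to consider a point $b$, not an endpoint of $X$, with $\dist(b,U)<v\tau$. We must show that some neighbourhood of $b$ is fully occupied at time $\tau N$ w.h.p. Choose $a\ne x$ in the interior of $U$, not an endpoint of $X$, with $\dist(a,b)<v\tau$. Choose $\gamma\in(0,\frac18)$ so small that $\{a\}^\gamma$ is fully occupied at time $0$ w.h.p., and that the segment from $a$ to $b$ has distance at least $4\gamma$ from the endpoints of $X$.

Divide this segment into $k\ge v\tau/\gamma$ equal parts, with division points $a=a_0,a_1,\dots,a_k=b$. By \eqref{block} and locality, the process started from the sites in $\{a_j\}^\gamma$ w.h.p.\ stays in $\{a_j\}^{3\gamma}$ for a time $\tau N/k$, and at the end of this time it covers $\{a_{j+1}\}^\gamma$. Applying this $k$ times and using monotonicity, we obtain (b).

(2) For small $\tau$ this follows from Lemma \ref{lem:size}\,(1), Proposition \ref{prop:shape}\,(3) and locality. The general case then follows from (1).
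\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $\delta_p=\delta:=z/(2N^2)$ for all $p$, and $n=2sN$. We allow complex $z$ with $|z|\le Z$, where $Z>0$ is fixed, and we take $N$ large. Then
\[
\|\M-\M_0\|=n|\delta|\le sZ/N\le g/4 .
\]
By Corollary \ref{cor:gap} and analytic perturbation theory, $\M$ has exactly one eigenvalue $\mu_\pm$ of modulus less than $g/2$ on the subspace $P=\pm1$. It is analytic in $z$ and satisfies $|\mu_\pm|\le sZ/N$. The same is true on the symmetric subspace, so the eigenvector lies there. Hence
\begin{equation}\label{split}
E_--E_+=\mu_+-\mu_-\qquad\text{for real }z .
\end{equation}
The expectation of $\sigma^z_p$ in the normalized vector $\ket\emptyset\pm\ket\V$ is $(\rho\pm\rho^{n-1})/(1\pm\rho^n)$. First-order perturbation theory therefore gives $\mu_\pm=n\rho\delta+O(N^{-2})$, so that
\begin{equation}\label{mu}
N\mu_\pm\to s\rho z .
\end{equation}

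We first isolate the exponentially small difference of the two eigenvalues. By \eqref{decay}, for $|\mu|\le g/2$ the resolvent
\[
\mathcal{R}(\mu):=(\mu-M^\circ)^{-1}=\int_0^\infty e^{-\mu t}e^{tM^\circ}dt
\]
exists and satisfies $\|\mathcal{R}(\mu)\|_\infty\le4/g$. With sums over $\eta,\eta'\ne\emptyset,\V$, define
\begin{align*}
A(\mu)&:=\sum M(\emptyset,\eta)\,\mathcal{R}(\mu)(\eta,\eta')\,M(\eta',\emptyset),\\
F(\mu)&:=\sum M(\emptyset,\eta)\,\mathcal{R}(\mu)(\eta,\eta')\,M(\eta',\V).
\end{align*}

\begin{lemma}\label{lem:schur}
Uniformly for $|z|\le Z$,
\[
\mu_+-\mu_-=\big(1+O(N^{-1})\big)\big(F(\mu_+)+F(\mu_-)\big).
\]
\end{lemma}

\begin{proof}
Let $\sum_\eta c(\eta)\ket\eta$ be the eigenvector for $\mu_\pm$. Then $cM=\mu_\pm c$ and $c(\V)=\pm c(\emptyset)$. The remaining components are expressed through these two by means of $\mathcal{R}(\mu_\pm)$, so $c(\emptyset)\ne0$. The block of $M$ indexed by $\{\emptyset,\V\}$ is zero, and $M$ is invariant under taking complements. Hence the equation at $\emptyset$ becomes
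\[
\mu_\pm=A(\mu_\pm)\pm F(\mu_\pm).
\]
The row $M(\emptyset,\cdot)$ has $\ell^1$ norm $n|\delta|$, and the entries of $M(\cdot,\emptyset)$ are bounded independently of $N$. Since $\mathcal{R}'=-\mathcal{R}^2$, we get $A'(\mu)=O(N^{-1})$ for $|\mu|\le g/2$. Subtracting the two equations proves the lemma.
\end{proof}

The main point is the asymptotics of the tunnelling amplitude $F$. Let $\Phi$ be the entire function of $z$ defined in \eqref{Phi}, with the speed $v$ of Proposition \ref{prop:shape}.

\begin{theorem}\label{thm:F}
For $\mu=\mu_+$ and for $\mu=\mu_-$, the functions $N\rho^{-n}F(\mu)$ are uniformly bounded on $|z|\le Z$ and converge pointwise to $\frac12\Phi(z)$.
\end{theorem}

Granting this for the moment, we deduce Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:schur}, Theorem \ref{thm:F} and Vitali's theorem, the analytic functions
\[
\Phi_N(z):=N\rho^{-n}(\mu_+-\mu_-)
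\]
converge to $\Phi$ locally uniformly in $\mathbb{C}$. In view of \eqref{split}, this proves (1).

The zeros of $\Phi$ are simple. They are $0$ and the numbers $-\pi^2k^2/\kappa$ for the open chain, and $0$ and the numbers $-j_{1,k}^2/\kappa$ for the closed chain. Take a large disc centred at $0$ with no zero of $\Phi$ on its boundary. By Hurwitz's theorem, for large $N$ the function $\Phi_N$ has exactly one zero near each zero of $\Phi$ in this disc, this zero is simple, and there are no others in the disc. These zeros are real because $\Phi_N$ is real on $\mathbb{R}$. The one near $0$ equals $0$ by Corollary \ref{cor:gap}. This proves (2).
\end{proof}

To prove Theorem \ref{thm:F}, we expand $F$ in powers of $\delta$. By \eqref{Q}, the matrix $Q-Q_0$ has the entry $\delta\rho^{-1}$ for the addition of a site and the entry $\delta\rho$ for the removal of a site.

Given sites $p_0,\dots,p_k$ and times $0=t_0<t_1<\dots<t_k$, run the process of Section 4 from $\{p_0\}$ and flip the site $p_j$ at time $t_j$. We count the creation of $p_0$ as an addition. Let $T$ be the first time at which the configuration is $\emptyset$ or $\V$. Let $\omega$ be the product of $k+1$ factors, namely $\rho^{-1}$ for each addition and $\rho$ for each removal. Inserting Duhamel's series for $e^{tQ^\circ}$ into the definition of $F$, we find
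\[
\rho^{-n}F(\mu)=\sum_{k\ge0}\delta^{k+1}\sum_{p_0,\dots,p_k}\ \int\limits_{0<t_1<\dots<t_k}\mathbb{E}\big[\omega e^{-\mu T};\,T\ge t_k,\ \eta_T=\V\big]\,dt .
\]
Here the event $T=t_k$ accounts for the case in which the last step to $\V$ is one of the flips. The absolute convergence needed for this expansion is shown in Lemma \ref{lem:dom}.

For $x\in X^{k+1}$ and $0=\tau_0<\tau_1<\dots<\tau_k$, let $f_N(x,\tau)$ be the above expectation with $t_j=\tau_jN$, averaged over the sites $p_j$ at position $\lceil Nx_j\rceil$. Then
\begin{equation}\label{series}
N\rho^{-n}F(\mu)=\sum_{k\ge0}(sz)^{k+1}\int_{X^{k+1}}\ \int\limits_{0<\tau_1<\dots<\tau_k}f_N(x,\tau)\,d\tau\,dx .
\end{equation}

\begin{lemma}\label{lem:dom}
For every $\Lambda>sZ$ there is $C_\Lambda$ such that, for large $N$ and all $k$,
\[
\mathbb{E}\,e^{\Lambda T/N}\le C_\Lambda\rho^{-k},\qquad
|f_N(x,\tau)|\le C_\Lambda\rho^{-2k-1}e^{-(\Lambda-sZ)\tau_k}.
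\]
Consequently \eqref{series} has a summable and integrable majorant which does not depend on $N$ or on $z$ with $|z|\le Z$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lem:size}\,(2) with $\alpha=\Lambda/(cN)$. The second follows from it, since $\omega\le\rho^{-k-1}$, $|\mu|\le sZ/N$ and $T\ge\tau_kN$ on the event considered. The integral of $e^{-(\Lambda-sZ)\tau_k}$ over the ordered times is $(\Lambda-sZ)^{-k}$. So it suffices to choose $\Lambda-sZ\ge2sZ\rho^{-2}$.
\end{proof}

Call a set $\Gamma\subset\{0,\dots,k\}$ \emph{admissible} if $0\in\Gamma$ and
\begin{equation}\label{adm}
\dist(x_i,x_j)>v|\tau_i-\tau_j|\qquad\text{for all }i\ne j\text{ in }\Gamma .
\end{equation}
The droplets created at the points of $\Gamma$ cover, at time $\tau$, the set
\[
U_\Gamma(\tau):=\bigcup_{j\in\Gamma,\ \tau_j<\tau}\{x_j\}^{v(\tau-\tau_j)}.
\]
Let $T_\Gamma\le1/v$ be the first time at which $U_\Gamma(\tau)=X$. For admissible $\Gamma$ we have $T_\Gamma>\max_{j\in\Gamma}\tau_j$.

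\begin{lemma}\label{lem:limit}
For almost every $(x,\tau)$,
\begin{equation}\label{flimit}
\lim_{N\to\infty}f_N(x,\tau)=\sum_{\Gamma\ \mathrm{admissible}}(\rho^{-1}-\rho)^{|\Gamma|}\rho^{k+1-|\Gamma|}e^{-s\rho zT_\Gamma}\mathbf{1}_{\{\tau_k<T_\Gamma\}}.
\end{equation}
\end{lemma}

\begin{proof}
We discard the null set on which, for some $j$ and some $\Gamma$, the point $x_j$ is an endpoint of $X$ or of a component of $U_\Gamma(\tau_j)$, or $\tau_j=T_\Gamma$, or two ends of droplets meet at time $\tau_j$.

Call the $j$-th flip \emph{successful} if it adds a site and the process started from this site alone is still alive a time $\sqrt N$ later. Let $\Gamma$ be the random set of successful indices. If $0\notin\Gamma$, then for large $N$ the process reaches $\emptyset$ before any further flip, and there is no contribution. By Lemma \ref{lem:macro}\,(2), the event $0\in\Gamma$ has limiting probability $1-\rho^2$. Together with the factor $\rho^{-1}$ of $\omega$, this gives the weight $\rho^{-1}-\rho$.

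We show by induction on $j\ge1$ that, given the earlier successes, the configuration just before time $\tau_jN$ converges to $U_\Gamma(\tau_j)$, as long as $X$ has not been covered. For $j=1$ this is Lemma \ref{lem:macro}\,(2). At the $j$-th flip there are two cases.
\begin{itemize}
\item[(i)] $x_j\in U_\Gamma(\tau_j)$. Then w.h.p.\ the flip is a removal and has weight $\rho$. By Lemma \ref{lem:macro}\,(1), it does not affect the later limits.
\item[(ii)] $x_j\notin U_\Gamma(\tau_j)$. Then w.h.p.\ the flip is an addition. By additivity, the later configuration is the union of the process started from the old configuration and the process started from $p_j$. Independently of the past, the flip is successful with limiting probability $1-\rho^2$. So by Lemma \ref{lem:macro} it creates a new droplet with weight $\rho^{-1}(1-\rho^2)=\rho^{-1}-\rho$, and it has no later effect with weight $\rho^{-1}\rho^2=\rho$.
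\end{itemize}
This completes the induction. It shows that $\Gamma$ is admissible w.h.p., and that each index outside $\Gamma$ has weight $\rho$ in both cases.

It remains to determine $T$. For $\tau<T_\Gamma$, apart from finitely many values, there are w.h.p.\ both occupied and vacant sites at time $\tau N$. For $\tau$ slightly larger than $T_\Gamma$, the number of vacant sites at time $\tau N$ is $o(N)$ in probability. By Lemma \ref{lem:size}, with a fixed $\alpha$, the process then reaches $\V$ w.h.p.\ within a further time $o(N)$. Thus $T/N\to T_\Gamma$ in probability, and $\eta_T=\V$ w.h.p.

By \eqref{mu}, the factor $e^{-\mu T}$ therefore converges in probability to $e^{-s\rho zT_\Gamma}$. It is uniformly integrable by Lemma \ref{lem:dom}, and \eqref{flimit} follows.
\end{proof}

It remains to sum the limiting series.

\begin{proof}[Proof of Theorem \ref{thm:F}]
Lemma \ref{lem:dom} gives the uniform bound, and it allows us to insert \eqref{flimit} into \eqref{series}. The resulting series converges absolutely, because all its times are less than $1/v$.

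Fix the points $(x_j,\tau_j)$ with $j\in\Gamma$. The other points range freely over $X\times(0,T_\Gamma)$, each with weight $s\rho z$. Summing over their number produces $e^{s\rho zT_\Gamma}$, which cancels the exponential in \eqref{flimit}. Hence
\begin{equation}\label{vol}
\lim_{N\to\infty}N\rho^{-n}F(\mu)=\sum_{k\ge1}w^k\Omega_k,\qquad w:=sz(\rho^{-1}-\rho)=\frac{vy^2}2 .
\end{equation}
Here $\Omega_k$ is the volume of the set of unordered $k$-point configurations in $X\times\mathbb{R}$ which satisfy \eqref{adm}, taken modulo translations in time. To compute it, we label the points in their spatial order and use the time differences of consecutive points as coordinates. This change of variables preserves volume. By the triangle inequality, \eqref{adm} need only be imposed on consecutive points.

For the open chain we obtain
\[
\Omega_k=\int_{0<x_1<\dots<x_k<1}\ \prod_{j=1}^{k-1}\frac{2(x_{j+1}-x_j)}{v}\,dx=\frac{(2/v)^{k-1}}{(2k-1)!}.
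\]
So the sum in \eqref{vol} is
\[
\frac v2\sum_{k\ge1}\frac{y^{2k}}{(2k-1)!}=\frac v2\,y\sinh y .
\]

For the closed chain there are $k$ choices of the first point, and its position ranges over a circle of length $1$. Let $d_j$ and $e_j$, $1\le j\le k$, be the differences in space and in time of cyclically consecutive points. They satisfy
\[
\sum_jd_j=1,\qquad\sum_je_j=0,\qquad v|e_j|<d_j .
\]
Equivalently, each of the two vectors $(d_j+ve_j)_j$ and $(d_j-ve_j)_j$ has positive entries with sum $1$. This substitution has Jacobian $(2v)^{k-1}$, and each simplex has volume $1/(k-1)!$. Therefore
\[
\Omega_k=\frac{(2v)^{1-k}}{k!\,(k-1)!}.
\]
(Bessel series of this kind also occur for polynuclear growth on a ring \cite{Go}.) So the sum in \eqref{vol} is
\[
2v\sum_{k\ge1}\frac{(y/2)^{2k}}{k!\,(k-1)!}=v\,y\,I_1(y).
\]
In both cases the limit equals $\frac12\Phi(z)$.
\end{proof}

\end{document}
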